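\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Tyaglov--Atia bounds]{On the Tyaglov--Atia bounds for the number of non-real zeroes of a differential polynomial: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real-rooted polynomial $p$ and a real number $\varkappa$, M.~Tyaglov and M.\,J.~Atia estimated from both sides the number of non-real zeroes of
$$
F_{\varkappa}[p](z)=p(z)p''(z)-\varkappa[p'(z)]^2 .
$$
We give a short self-contained proof of their theorem. Its difficult part, the lower bound, is obtained by applying the Cauchy--Schwarz inequality at two consecutive real zeroes of $F_{\varkappa}[p]$. The same argument gives the best possible lower bound for every prescribed sequence of multiplicities of the zeroes of $p$.
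\end{abstract}


\maketitle

\section{Introduction}

Suppose that all the zeroes $x_1,\ldots,x_n$ of a real polynomial $p$ of degree $n$ are real. The Cauchy--Schwarz inequality for the numbers $1/(x-x_i)$ gives
\begin{equation}\label{Newton}
p(x)p''(x)-\frac{n-1}{n}[p'(x)]^2\leqslant0,\qquad x\in\mathbb{R}.
\end{equation}
This classical refinement of the Laguerre inequality is a form of Newton's inequality, see~\cite{Niculescu}. It leads one to ask how many zeroes of the polynomial
\begin{equation*}
F_{\varkappa}[p](z)=p(z)p''(z)-\varkappa[p'(z)]^2
\end{equation*}
lie off the real line for a given $\varkappa\in\mathbb{R}$. When $p$ is allowed to have non-real zeroes, the case $\varkappa=1$ is the subject of the Hawaii conjecture, posed in~\cite{CCS} and proved in~\cite{Tyaglov} (see also~\cite{GT}), and the case $\varkappa=\frac{n-1}{n}$ was proposed by B.~Shapiro~\cite{Shapiro}.

For real-rooted $p$, M.~Tyaglov and M.\,J.~Atia~\cite{TA} obtained two-sided bounds for all real $\varkappa$. Their upper bounds come from the concavity of $pp''/(p')^2$ between its poles. Their lower bounds take much more work. A Rolle-type lemma from~\cite{Tyaglov} is first extended to all $\varkappa>0$. It is then used, interval by interval and with many cases, to compare the real zeroes of $F_{\varkappa}[p]$ and $F_{2-1/\varkappa}[p']$. This comparison is iterated along the derivatives of $p$, with a separate argument for $\varkappa=\frac12$ and an induction on the largest multiplicity. Later O.~Katkova, M.~Tyaglov, and A.~Vishnyakova~\cite{KTV} used a comparison of the same kind for polynomials whose derivative has only real simple zeroes. They also showed that the bounds of~\cite{TA} are sharp when the zeroes of $p$ are simple. We know of no earlier proof of the lower bounds that avoids this comparison.

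Here we prove the whole theorem by working with $p$ alone. The proof needs no Rolle-type lemma and no induction, and it treats simple and multiple zeroes together. The new step is to run the classical proof of~\eqref{Newton} at \textit{two} points, namely at consecutive real zeroes of $F_{\varkappa}[p]$ where $p'/p$ is first negative and then positive. It turns out that more than $1/(1-\varkappa)$ zeroes of $p$ lie between them (Lemma~\ref{Lemma.two.points}), and the lower bounds follow by counting. The use of the function $pp''/(p')^2$, its partial fraction expansion, and the arguments for the upper bounds and for $\varkappa\geqslant\frac{n-1}{n}$ are due to~\cite{TA}; we give them with complete proofs.

Section~\ref{section:main} contains the statements. In Section~\ref{section:total}, we count all the solutions of the equation $pp''/(p')^2=\varkappa$, and in Section~\ref{section:nonreal} we count the non-real ones, which finishes the proof of the Tyaglov--Atia theorem. Section~\ref{section:sharp} is a supplement that this proof does not need: it shows that the argument gives exact bounds for any prescribed multiplicities.

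\medskip

\noindent\textbf{Notation.} As in~\cite{TA}, $Z_C(f)$ stands for the number of non-real zeroes of a rational function $f$. Zeroes and solutions of equations are counted with multiplicities unless they are called distinct.

\section{Main results}\label{section:main}

From now on,
\begin{equation}\label{p}
p(z)=a_0\prod_{i=1}^{d}(z-\lambda_i)^{n_i},\qquad \lambda_1<\cdots<\lambda_d,\qquad n=n_1+\cdots+n_d,
\end{equation}
where $a_0\neq0$ is real, the $n_i$ are positive integers, and $d\geqslant2$. Put
\begin{equation*}
u(\varkappa)=\#\left\{i:\ 1<i<d,\ \ \frac{n_i-1}{n_i}<\varkappa\right\}.
\end{equation*}

\begin{theorem}[Tyaglov and Atia]\label{Theorem.main}
For the polynomial~\eqref{p} and $\varkappa\in\mathbb{R}$, we have:
\begin{itemize}
\item[] if $\ \varkappa<\dfrac{n-1}{n}$, then
\begin{equation}\label{upper}
Z_C(F_{\varkappa}[p])\leqslant2u(\varkappa)\leqslant2d-4;
\end{equation}
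\item[] if $\ \dfrac{n-d+k-1}{n-d+k}\leqslant\varkappa<\dfrac{n-1}{n}$ for an integer $k$ with $2\leqslant k\leqslant d-1$, then
\begin{equation}\label{lower}
Z_C(F_{\varkappa}[p])\geqslant2k-2;
\end{equation}
\item[] if $\ \varkappa\geqslant\dfrac{n-1}{n}$, then
\begin{equation}\label{large}
Z_C(F_{\varkappa}[p])=
\begin{cases}
2d-4&\text{for }\ \varkappa=\frac{n-1}{n},\\
2d-2&\text{for }\ \varkappa>\frac{n-1}{n}.
\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This statement combines Theorems~2.1--2.3 of~\cite{TA}, where the values of $u$ are listed case by case. Namely, let $m_1<\cdots<m_r$ be the distinct numbers among $n_2,\ldots,n_{d-1}$, and let $m_j$ occur $d_j$ times. Then
$$
u(\varkappa)=
\begin{cases}
0&\text{for }\ \varkappa\leqslant\frac{m_1-1}{m_1},\\[1mm]
d_1+\cdots+d_j&\text{for }\ \frac{m_j-1}{m_j}<\varkappa\leqslant\frac{m_{j+1}-1}{m_{j+1}},\quad 1\leqslant j<r,\\[1mm]
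d-2&\text{for }\ \varkappa>\frac{m_r-1}{m_r}.
\end{cases}
$$
Since $m_r<n$, the first two cases lie within the range $\varkappa<\frac{n-1}{n}$ of~\eqref{upper}.
\end{remark}

Our proof of~\eqref{lower} gives more. For $\varkappa<\frac{n-1}{n}$, write
\begin{equation}\label{s}
s=\frac{1}{1-\varkappa},\qquad\text{so that}\qquad \varkappa=\frac{s-1}{s},\quad 0<s<n.
\end{equation}
Let $\ell(\varkappa)$ be the least integer $\ell\geqslant2$ such that some $\ell$ consecutive terms of the sequence $n_1,\ldots,n_d$ have sum greater than $s$.

\begin{theorem}\label{Theorem.sharp}
If $\varkappa<\frac{n-1}{n}$, then
\begin{equation}\label{sharp}
2\ell(\varkappa)-4\leqslant Z_C(F_{\varkappa}[p])\leqslant2u(\varkappa).
\end{equation}
For fixed $\varkappa$ and $n_1,\ldots,n_d$, every even number in this range is attained for a suitable choice of $\lambda_1<\cdots<\lambda_d$.
\end{theorem}

For example, if all the multiplicities equal $m$, the lower bound in~\eqref{sharp} is positive as soon as $s\geqslant2m$, whereas~\eqref{lower} requires $s\geqslant(m-1)d+2$.

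\section{The total number of solutions of the equation $R(z)=\varkappa$}\label{section:total}

Set $L=p'/p$ and $R=pp''/(p')^2$. Then
\begin{equation}\label{L}
L(z)=\sum_{i=1}^{d}\frac{n_i}{z-\lambda_i},\qquad
-L'(z)=\sum_{i=1}^{d}\frac{n_i}{(z-\lambda_i)^2},\qquad
R=1+\frac{L'}{L^2}=1-\left(\frac1L\right)'.
\end{equation}
On each interval $(\lambda_j,\lambda_{j+1})$, the function $L$ goes from $+\infty$ to $-\infty$ with $L'<0$, so it has a simple zero $\mu_j$ there. It has no other zeroes, because its numerator has degree $d-1$. Hence
$$
\frac1{L(z)}=\frac zn+\mathrm{const}-\sum_{j=1}^{d-1}\frac{c_j}{z-\mu_j},\qquad c_j=-\frac1{L'(\mu_j)}>0,
$$
and differentiation gives
\begin{equation}\label{R}
R(z)=\frac{n-1}{n}-\sum_{j=1}^{d-1}\frac{c_j}{(z-\mu_j)^2}.
\end{equation}
Also, $1/L(z)=(z-\lambda_i)/n_i+O\left((z-\lambda_i)^2\right)$ near $\lambda_i$, so
\begin{equation}\label{R.lambda}
R(\lambda_i)=\frac{n_i-1}{n_i}.
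\end{equation}

\begin{lemma}\label{Lemma.total}
The equation
\begin{equation}\label{equation}
R(z)=\varkappa
\end{equation}
has $2d-2$ complex solutions if $\varkappa\neq\frac{n-1}{n}$, and $2d-4$ if $\varkappa=\frac{n-1}{n}$. Exactly $Z_C(F_{\varkappa}[p])$ of them are non-real.
\end{lemma}

\begin{proof}
By~\eqref{R}, the product $(R(z)-\varkappa)\prod_j(z-\mu_j)^2$ is a polynomial that vanishes at no $\mu_j$. Its leading term is $\left(\frac{n-1}{n}-\varkappa\right)z^{2d-2}$ in the first case and $-\bigl(\sum_jc_j\bigr)z^{2d-4}$ in the second. The last assertion holds because $F_{\varkappa}[p]=(p')^2(R-\varkappa)$ and $p'=pL$ has only real zeroes.
\end{proof}

\section{The number of non-real zeroes of $F_{\varkappa}[p]$}\label{section:nonreal}

We now prove Theorem~\ref{Theorem.main}.

\subsection{The case $\varkappa\geqslant\frac{n-1}{n}$}
By~\eqref{R}, equation~\eqref{equation} has no real solutions, so Lemma~\ref{Lemma.total} gives~\eqref{large}.

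\subsection{The case $\varkappa<\frac{n-1}{n}$}
The poles of $R$ cut the real line into the intervals
$$
I_i=(\mu_{i-1},\mu_i),\qquad i=1,\ldots,d,\qquad\text{where}\quad \mu_0=-\infty,\quad \mu_d=+\infty,
$$
and $\lambda_i\in I_i$. Call $I_i$ \textit{empty} if it contains no solution of~\eqref{equation}. Since $R$ tends to $-\infty$ at its poles, this means that $R<\varkappa$ throughout $I_i$.

\begin{lemma}\label{Lemma.empty}
The intervals $I_1$ and $I_d$ are not empty, and $Z_C(F_{\varkappa}[p])$ is twice the number of empty intervals.
\end{lemma}

\begin{proof}
By~\eqref{R}, we have $R'<0$ on $I_1$ and $R'>0$ on $I_d$, and $R$ maps each of these two intervals onto $\left(-\infty,\frac{n-1}{n}\right)$. So each of them contains exactly one solution. On every other interval, $R''<0$ and $R\to-\infty$ at both ends. Such an interval, unless empty, contains two simple solutions or one double solution. Thus, if $e$ intervals are empty, there are $2+2(d-2-e)$ real solutions, and Lemma~\ref{Lemma.total} leaves $2e$ non-real ones.
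\end{proof}

If $I_i$ is empty, then $1<i<d$ and $R(\lambda_i)<\varkappa$. By~\eqref{R.lambda}, there are at most $u(\varkappa)$ such intervals, which proves the upper bound~\eqref{upper}.

The lower bound rests on the next lemma. Recall that $s=1/(1-\varkappa)$ and $0<s<n$.

\begin{lemma}\label{Lemma.two.points}
Let $x<y$ be real solutions of~\eqref{equation} which are not zeroes of $p$. If $L(x)<0<L(y)$, then $p$ has more than $s$ zeroes in $(x,y)$.
\end{lemma}

\begin{proof}
Put $J=\{i:\ x<\lambda_i<y\}$ and $N=\sum_{i\in J}n_i$. Since $s<n$, we may assume that $N<n$. We have
$$
|L(x)|+|L(y)|=L(y)-L(x)=\sum_{i=1}^{d}n_i\left(\frac1{\lambda_i-x}+\frac1{y-\lambda_i}\right).
$$
The expression in parentheses equals $\frac{y-x}{(\lambda_i-x)(y-\lambda_i)}$, so it is negative for $i\notin J$. Dropping these terms, of which there is at least one, we get
\begin{equation}\label{drop}
|L(x)|+|L(y)|<\sum_{i\in J}\frac{n_i}{|x-\lambda_i|}+\sum_{i\in J}\frac{n_i}{|y-\lambda_i|}.
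\end{equation}
For $t\in\{x,y\}$, the equality $R(t)=\varkappa$ means that $-L'(t)=L(t)^2/s$, see~\eqref{L}. So the Cauchy--Schwarz inequality gives
$$
\sum_{i\in J}\frac{n_i}{|t-\lambda_i|}\leqslant\sqrt{N}\left(\sum_{i=1}^{d}\frac{n_i}{(t-\lambda_i)^2}\right)^{1/2}=\sqrt{\frac Ns}\;|L(t)|.
$$
Substituting this into~\eqref{drop}, we obtain $N>s$.
\end{proof}

\begin{lemma}\label{Lemma.block}
If $n_i<s$ for all $i$, then there are indices $a<b$ such that $n_a+\cdots+n_b>s$ and all the intervals $I_i$ with $a<i<b$ are empty.
\end{lemma}

\begin{proof}
By~\eqref{R.lambda}, $R(\lambda_i)<\varkappa$ for all $i$. Thus no solution of~\eqref{equation} is one of the points $\lambda_i$, $\mu_j$, and $L$ is finite and non-zero at every solution. Since $R$ decreases on $I_1$, the smallest real solution lies to the left of $\lambda_1$, where $L<0$. Likewise, the largest one lies to the right of $\lambda_d$, where $L>0$. Hence there are two \textit{consecutive} real solutions $x<y$ with $L(x)<0<L(y)$.

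By Lemma~\ref{Lemma.two.points}, the distinct zeroes $\lambda_a,\ldots,\lambda_b$ of $p$ in $(x,y)$ satisfy $n_a+\cdots+n_b>s$; in particular, $a<b$. For $a<i<b$, the interval $I_i$ lies in $(\lambda_a,\lambda_b)\subset(x,y)$, so it is empty.
\end{proof}

Now let $\varkappa$ and $k$ be as in~\eqref{lower}, so that $s\geqslant n-d+k$ and $k\geqslant2$. Every $n_i$ is at most $n-d+1<s$, so Lemma~\ref{Lemma.block} applies. There are $d-(b-a+1)$ distinct zeroes of $p$ other than $\lambda_a,\ldots,\lambda_b$, whence
$$
n-d+k\leqslant s<n_a+\cdots+n_b\leqslant n-d+(b-a+1).
$$
Therefore $b-a\geqslant k$, and at least $b-a-1\geqslant k-1$ intervals are empty. Lemma~\ref{Lemma.empty} now gives~\eqref{lower}, and Theorem~\ref{Theorem.main} is proved.\qed

\section{Polynomials with prescribed multiplicities}\label{section:sharp}

In this section we prove Theorem~\ref{Theorem.sharp}. The upper bound in~\eqref{sharp} is~\eqref{upper}. If some $n_i\geqslant s$, then $\ell(\varkappa)=2$ and the lower bound is trivial. Otherwise it follows from Lemmas~\ref{Lemma.empty} and~\ref{Lemma.block}, since $b-a+1\geqslant\ell(\varkappa)$.

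To construct examples, we use two standard devices. The first is the electrostatic equilibrium of Stieltjes~\cite[\S\,6.7]{Szego}; for simple zeroes it leads to the example built from Jacobi polynomials in~\cite{TA}. The second is the addition of a remote zero.

Fix $\varkappa$, and hence $s$. Call a polynomial of the form~\eqref{p} \textit{admissible} if its degree exceeds $s$ and, for each of its non-empty intervals $I_i$, either $n_i\geqslant s$ or $R>\varkappa$ somewhere on $I_i$. The second alternative always holds for the two unbounded intervals.

\begin{lemma}\label{Lemma.Stieltjes}
For any $d\geqslant2$ and any multiplicities $n_1,\ldots,n_d$ with sum greater than $s$, there is an admissible polynomial~\eqref{p} with $Z_C(F_{\varkappa}[p])=2\,\#\{i:\ 1<i<d,\ n_i<s\}$.
\end{lemma}

\begin{proof}
Maximise $\prod_{i<j}(\lambda_j-\lambda_i)^{n_in_j}$ subject to $0=\lambda_1\leqslant\cdots\leqslant\lambda_d=1$. At a maximum the points are distinct, and logarithmic differentiation gives
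$$
\sum_{j\neq i}\frac{n_j}{\lambda_i-\lambda_j}=0,\qquad 1<i<d.
$$
For these $i$, it follows that $1/L(z)=(z-\lambda_i)/n_i+O\left((z-\lambda_i)^3\right)$, so $R'(\lambda_i)=0$. By concavity, the maximum of $R$ on $I_i$ equals $R(\lambda_i)=(n_i-1)/n_i$. Thus $I_i$ is empty exactly when $n_i<s$. So $p$ is admissible, and Lemma~\ref{Lemma.empty} gives the count.
\end{proof}

\begin{lemma}\label{Lemma.remote}
Let $p$ be admissible, let $m$ be a positive integer, and put $p_t(z)=(1-z/t)^mp(z)$. If $t$ is real and $|t|$ is large enough, then $p_t$ is admissible and $Z_C(F_{\varkappa}[p_t])=Z_C(F_{\varkappa}[p])$.
\end{lemma}

\begin{proof}
Let $L_t(z)=L(z)+m/(z-t)$ and $R_t=1+L_t'/L_t^2$ be the functions~\eqref{L} for $p_t$. Take a non-empty interval $I_i$ of $p$, and let $I_i^t$ be the interval of $p_t$ containing $\lambda_i$. If $n_i\geqslant s$, then $I_i^t$ is non-empty by~\eqref{R.lambda}. Otherwise, choose $x\in I_i\setminus\{\lambda_i\}$ with $R(x)>\varkappa$. On the segment joining $x$ and $\lambda_i$, the function $|L|$ is bounded away from zero. So for large $|t|$ the function $L_t$ has no zeroes on this segment, that is, $x\in I_i^t$; moreover, $R_t(x)>\varkappa$. Finally, the interval containing the new zero $t$ is unbounded, so $R_t>\varkappa$ somewhere on it.

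Thus $p_t$ has no more empty intervals than $p$, and $Z_C(F_{\varkappa}[p_t])\leqslant Z_C(F_{\varkappa}[p])$. The opposite inequality holds for large $|t|$ by Hurwitz's theorem, since $F_{\varkappa}[p_t]\to F_{\varkappa}[p]\not\equiv0$ locally uniformly in $\mathbb{C}$. Consequently, the intervals examined above are all the non-empty intervals of $p_t$, and $p_t$ is admissible.
\end{proof}

Now fix $n_1,\ldots,n_d$ and take any $a<b$ with $n_a+\cdots+n_b>s$. Apply Lemma~\ref{Lemma.Stieltjes} to $n_a,\ldots,n_b$. Then use Lemma~\ref{Lemma.remote} to add, one at a time, zeroes of multiplicities $n_{b+1},\ldots,n_d$ on the right and $n_{a-1},\ldots,n_1$ on the left. The resulting polynomial $p$ has the prescribed multiplicities, and
$$
Z_C(F_{\varkappa}[p])=2v(a,b),\qquad\text{where}\quad v(a,b)=\#\{i:\ a<i<b,\ n_i<s\}.
$$
Start from such a block $\{a,\ldots,b\}$ of length $\ell(\varkappa)$, for which $v\leqslant\ell(\varkappa)-2$, and enlarge it one index at a time to $\{1,\ldots,d\}$, for which $v=u(\varkappa)$. Each step increases $v$ by $0$ or $1$, so $v$ takes every integer value from $\ell(\varkappa)-2$ to $u(\varkappa)$. This proves Theorem~\ref{Theorem.sharp}.\qed

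\section{Conclusion and open problems}

The Tyaglov--Atia theorem follows from the partial fraction expansion~\eqref{R} and the Cauchy--Schwarz inequality, and for prescribed multiplicities these two tools lose nothing. Lemma~\ref{Lemma.two.points} depends on the positivity of the terms of $-L'$ on the real line, which fails when $p$ has non-real zeroes. It would be interesting to find a substitute for this lemma for the polynomials studied in~\cite{KTV}, where only $p'$ is assumed to be real-rooted.

\end{document}
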